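\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newtheorem*{Exs}{Examples}

\title[Jets, Relations and Derivations]{Jets, Relations and Derivations\\
{\large -- Artin approximation for left-right equivalence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Formal left-right equivalence of analytic map germs $(\K^n,0)\to(\K^p,0)$ implies analytic equivalence for all germs if and only if $p\le 2$ or $n=1$. In arbitrary dimensions it does so as soon as \emph{one} of the two germs is algebraic.
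\end{abstract}

\tableofcontents

\section{Introduction}

Consider analytic map germs $f,g\colon(\K^n,0)\to(\K^p,0)$, where $\K$ is $\R$ or $\C$. An \emph{equivalence} from $g$ to $f$ is a pair $(\varphi,\psi)$ of automorphisms of source and target with
$$f\circ\varphi=\psi\circ g.$$
Normal forms are often computed degree by degree, and then $\varphi$ and $\psi$ are only formal series. We say that $f$ has the \emph{approximation property} if, for every analytic $g$, every formal equivalence from $g$ to $f$ agrees up to any prescribed order with an analytic one. The left-right approximation problem asks which germs have this property.

For a fixed convergent $\psi$, Artin's theorem \cite{Ar} applies to the unknown $\varphi$. The unknown $\psi$, however, may depend only on the variables of the target. This is a nested condition, and Gabrielov \cite{Ga1}, building on an example of Osgood \cite{Os}, showed that nested approximation fails for analytic equations.

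Shiota deduced from Gabrielov's example that the approximation property fails in general \cite[Fact 1.4]{Sh1}; see \cite{FQS} for a pair of germs $(\R^2,0)\to(\R^4,0)$. He proved it for real analytic germs of finite singularity type, i.e., germs which are finite on their complex critical set \cite[Fact 1.7]{Sh1}. He also proved the analogous statement when $f$ and $g$ are \emph{both} Nash, i.e., given by algebraic power series \cite{Sh2}. This rests on Popescu's nested approximation theorem \cite{Po}, which needs all data to be algebraic.

Kerner \cite{Ke1,Ke2} extended these results to singular sources and targets and to other ground fields. In the analytic case he relaxed finite singularity type to \emph{weakly finite singularity type}, which requires finiteness on some iterated critical locus.

These positive results assume either a finiteness condition or the algebraicity of both germs. They leave open in which dimensions the property holds without any hypothesis. They also leave open whether a polynomial formal normal form of an analytic germ is an analytic normal form. We settle both questions.

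\begin{Thm}\label{thm:dim}
{\rm (a)} If $p\le2$ or $n=1$, every analytic germ $(\K^n,0)\to(\K^p,0)$ has the approximation property.

{\rm (b)} If $n\ge2$ and $p\ge3$, there are real analytic germs $G_\rho\colon(\R^n,0)\to(\R^p,0)$, $0<\rho\le\infty$, of generic rank $\min(n,p)$, which are all formally equivalent over $\R$, while no two of them are analytically equivalent, even over $\C$.
\end{Thm}

\begin{Thm}\label{thm:nash}
Every Nash germ has the approximation property. In particular, an analytic germ which is formally equivalent to a polynomial germ is analytically equivalent to it.
\end{Thm}

The second theorem is a special case of a general criterion. Take a primary component of the critical locus of $f$, and all $k$-jets of maps into the source which are based on its support. Composition with $f$ sends them to $k$-jets in the target. We call $f$ \emph{jet-regular} if each of these jet maps is regular in the sense of Gabrielov, i.e., if its generic rank equals the dimension of its formal image (see section \ref{sec:jetreg}).

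\begin{Thm}[Approximation Theorem]\label{thm:main}
Every jet-regular analytic germ has the approximation property.
\end{Thm}

The proof turns the nonlinear problem into a linear one. We differentiate the formal automorphism $\hat\psi$ by derivations which vanish on all \emph{convergent} series; they measure the divergence of $\hat\psi$. Gabrielov's Rank Theorem implies that the resulting vector fields lift to the source. P\l oski's theorem then allows us to move $\hat\psi$ along liftable fields until it converges.

\begin{Exs}
1. The germ $(x,xy,xy^2)$ contracts a line, so it is not of finite singularity type. By Theorem \ref{thm:nash} it has the approximation property.

2. The Osgood germ $(x,xy,xe^y)$ does not have it. This is the germ $G_\infty$ for $(n,p)=(2,3)$.
\end{Exs}

\begin{Rem}
For $\K=\R$, a $C^\infty$ equivalence induces a formal one. So in Theorems \ref{thm:dim}(a) and \ref{thm:nash}, smooth equivalence implies analytic equivalence.
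\end{Rem}

Sections \ref{sec:der} and \ref{sec:jets} provide the tools, and section \ref{sec:main} proves Theorem \ref{thm:main}. Section \ref{sec:appl} treats Nash germs, maps to the plane and the counterexamples; its last two parts can be read independently.

Throughout, $\Oo_n=\K\{x\}$ and $\Oo_p=\K\{u\}$ are the rings of convergent series on source and target, $\hO_n$ and $\hO_p$ are their completions, and $\p F$ is the Jacobian matrix of $F$.

\section{Derivations over convergent series}\label{sec:der}

\subsection{Analytic derivations}
Write $A=\Oo_p$ and $\hA=\hO_p$, and let $\m$ be the maximal ideal of $\hA$. We use the following strengthening of Artin's theorem.

\begin{Thm}[P\l oski \cite{Pl}]
Let $\hat y(u)$ be a formal solution of a system $E(u,y)=0$ of convergent equations, with $\hat y(0)=0$. There are a convergent $y(u,T)$ in new variables $T$, with $y(0,0)=0$, and a vector $\tau$ with entries in $\m$, such that $E(u,y(u,T))=0$ and $\hat y=y(u,\tau)$.
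\end{Thm}

A map $D$ from $\hA$ to an $\hA$-module is an \emph{analytic derivation} if
$$D\big(H(u,\tau)\big)=\sum_j \frac{\p H}{\p T_j}(u,\tau)\,D\tau_j$$
for all $H\in\K\{u,T_1,\dots,T_l\}$, $l\ge0$, and all $\tau_j\in\m$. Such a $D$ is a derivation and vanishes on $A$. It need not be $\m$-adically continuous.

A \emph{chart} is a pair $(T,\tau)$ as above. It defines a map $\K\{u,T\}\to\hA$, $T\mapsto\tau$. A morphism $(T,\tau)\to(T',\tau')$ is a convergent substitution $T=h(u,T')$ with $h(0,0)=0$ and $h(u,\tau')=\tau$. Any two charts map to their concatenation. Two parallel morphisms $h_1,h_2$ become equal on a further chart, by P\l oski's theorem applied to $h_1-h_2$. So the charts form a filtered category, and the same theorem gives $\hA=\varinjlim\K\{u,T\}$. This is the analytic counterpart of Popescu's presentation of a regular morphism \cite{Po}. Set
$$\Omega=\varinjlim\ \bigoplus_j\K\{u,T\}\,dT_j,$$
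and let $d\colon\hA\to\Omega$ be the limit of the differentials with respect to $T$. The construction gives three properties:
\begin{itemize}
\item $\Omega$ is a flat $\hA$-module, being a filtered limit of free modules.
\item $d$ is an analytic derivation, and every analytic derivation is $d$ followed by a linear map.
\item Finitely many identities in $\hA$ and $\Omega$ already hold on some chart.
\end{itemize}

\subsection{Descent to convergent series}
Given a chart $(T,\tau)$ and $c\ge1$, let $\tau^0$ be the truncation of $\tau$ modulo $\m^c$, and put
$$\tau_t=\tau+t(\tau^0-\tau).$$
This path has entries in $\K[t][[u]]$ and joins $\tau$ to a polynomial vector. Differential equations $\p_tw=\Phi(t,w)$ will be solved in such rings. In each case $\Phi$ carries a factor of positive order in the power series variables. The associated integral operator is therefore an adic contraction, and solutions exist and are unique.

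\begin{Lem}\label{lem:module}
Let $L\subseteq\hA^p$ be a submodule with $dL\subseteq L\otimes\Omega$. Then $L$ is generated by convergent vectors.
\end{Lem}

\begin{proof}
Let the columns of a matrix $\hat\Lambda$ generate $L$. On a suitable chart we have $\hat\Lambda=\Lambda(u,\tau)$ and $\p\Lambda/\p T_j=\Lambda C_j$, with matrices $C_j$ over $\K\{u,T\}$. Hence $\Lambda_t=\Lambda(u,\tau_t)$ satisfies $\p_t\Lambda_t=\Lambda_tC_t$, where $C_t\equiv0$ modulo $(u)$. Let $\p_tG_t=G_tC_t$ with $G_0=\id$. Then $G_t$ is invertible and $\Lambda_t=\hat\Lambda G_t$. So the columns of the convergent matrix $\Lambda_1$ generate $L$.
\end{proof}

\begin{Lem}\label{lem:path}
Let $\Lambda$ be a convergent $p\times r$ matrix, and let $\hat\psi$ be a vector with $p$ entries in $\m$ such that $d\hat\psi\in\Lambda(\hat\psi)\,\Omega^r$. For each $c\ge1$ there are vectors $\psi_t$ and $a_t$ over $\K[t][[u]]$ such that $\psi_0=\hat\psi$, the series $\psi_1$ converges, and
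$$\p_t\psi_t=\Lambda(\psi_t)\,a_t,\qquad a_t\equiv0\ \ \mathrm{mod}\ (u)^c.$$
\end{Lem}

\begin{proof}
On a suitable chart we have $\hat\psi=\Psi(u,\tau)$ and $\p\Psi/\p T_j=\Lambda(\Psi)C_j$. Take $\psi_t=\Psi(u,\tau_t)$ and $a_t=\sum_jC_j(u,\tau_t)(\tau^0_j-\tau_j)$.
\end{proof}

\section{Generic jets and their relations}\label{sec:jets}

\subsection{Jet-regular germs}\label{sec:jetreg}
Let $F\in\hO_n^p$ be a formal germ, $F(0)=0$, and set
$$M_F=\hO_n^p/\p F\cdot\hO_n^n.$$
The associated primes of $M_F$ are the \emph{critical primes} of $F$. Recall that primes of rings of convergent or algebraic series remain prime in the completion (see \cite{Ro}). By flat base change \cite[Thm. 23.2]{Ma}, the critical primes of an analytic germ are thus extended from $\Oo_n$. Those of a Nash germ are extended from the ring $\K\langle x\rangle$ of algebraic series.

Fix a critical prime $\pp$ and an integer $k\ge1$. For $\alpha\in\N^n$ with $1\le|\alpha|\le k$ take an $n$-tuple $V_\alpha$ and a $p$-tuple $W_\alpha$ of variables of weight $|\alpha|$. The variables $x$ and $u$ have weight $0$. With $s=(s_1,\dots,s_n)$, the \emph{generic jet} is
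$$\gamma=x+\sum_\alpha V_\alpha s^\alpha.$$
For $b\in\hO_n$ expand $b(\gamma)\equiv\sum_{|\alpha|\le k}b_\alpha s^\alpha$ modulo $(s)^{k+1}$. Then $b_0=b$, and $b_\alpha\in\hO_n[V]$ is homogeneous of weight $|\alpha|$.

Let $\kappa$ be the fraction field of $(\hO_n/\pp)[V]$. Put $J_F=(F_\alpha)_{|\alpha|\le k}$, viewed as a point of $\kappa^N$. The \emph{ideal of relations} $I_F$ is the kernel of
$$\hO_p[W]\to\kappa,\qquad P\mapsto P(J_F).$$
It is weighted homogeneous, so it generates the kernel of $\K[[u,W]]\to(\hO_n/\pp)[[V]]$. Consider the subspaces of $\kappa^N$
\begin{align*}
E_F&=\{\p J_F\cdot v;\ v=(v_\alpha)_{|\alpha|\le k},\ \p b\cdot v_0=0\text{ for all }b\in\pp\},\\
Z_F&=\{w;\ (\p P)(J_F)\cdot w=0\text{ for all }P\in I_F\}.
\end{align*}
Here $\p J_F$ is taken with respect to $(x,V)$, and $\p P$ with respect to $(u,W)$. The chain rule gives $E_F\subseteq Z_F$. It also shows that
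\begin{equation}\label{eq:tangent}
\p J_F\cdot v\ \text{ is the coefficient vector of }\ \p F(\gamma)\cdot\sum_{|\alpha|\le k}v_\alpha s^\alpha\ \ \mathrm{mod}\ (s)^{k+1}.
\end{equation}

The dimension of $E_F$ is the generic rank of the map $J_F$ on the locus defined by $\pp$. By the Jacobian criterion for power series rings in characteristic $0$ \cite[\S30]{Ma}, the dimension of $Z_F$ is the formal rank $\dim\K[[u,W]]/(I_F)$. We call $F$ \emph{jet-regular} if $E_F=Z_F$ for all $\pp$ and $k$.

Jet-regularity is invariant under formal equivalence. Indeed, substituting generic jets into $\varphi$ and $\psi$ defines automorphisms of $\hO_n[V]$ and $\hO_p[W]$. These match the critical primes, the ideals of relations and the spaces $E$ and $Z$ of the two germs. In particular $I_{F\circ\varphi}=I_F$ at corresponding primes.

\begin{Thm}[Gabrielov \cite{Ga2}; see {\cite[Thm. 1.4 and Rem. 1.5]{BCR}}]
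Let $B\to B'$ be a morphism of real or complex analytic algebras, with $B$ regular and $B'$ a domain. If its generic rank equals $\dim\widehat B/\ker(\widehat B\to\widehat{B'})$, then it also equals $\dim B/\ker(B\to B')$.
\end{Thm}

\begin{Lem}\label{lem:conv}
If $g$ is analytic and jet-regular, each ideal $I_g$ is generated by elements of $\Oo_p[W]$.
\end{Lem}

\begin{proof}
Write $\pp=\pp_0\hO_n$. Let $\mathfrak q$ be the kernel of the morphism $\K\{u,W\}\to\K\{x,V\}/(\pp_0)$ given by $J_g$. By Gabrielov's theorem, the prime $\mathfrak q\,\K[[u,W]]$ has the same dimension as the formal kernel, in which it is contained. So the two are equal. The homogeneous components of elements of $\mathfrak q$ lie in $I_g\cap\Oo_p[W]$, and comparing components of equal weight gives the claim.
\end{proof}

\subsection{Testing along generic jets}
Set $R=R_{\pp,k}=\kappa[s]/(s)^k$. It is an $\hO_n$-algebra via $b\mapsto b(\gamma)$.

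\begin{Lem}\label{lem:detect}
For $k$ large, the map $M_F\to\bigoplus_\pp M_F\otimes R_{\pp,k}$ is injective, where $\pp$ runs over the critical primes.
\end{Lem}

\begin{proof}
Let $\kappa(\pp)$ be the residue field at $\pp$. Consider the Taylor map $(\hO_n)_\pp\to\kappa(\pp)[[s]]$, $b\mapsto b(x+s)$. By the Jacobian criterion it sends a regular system of parameters to part of a regular system of parameters. It is local, and hence faithfully flat. So $(M_F)_\pp$ embeds into the $(s)$-adically separated module $M_F\otimes\kappa(\pp)[[s]]$.

The socle of $(M_F)_\pp$ has finite length. For large $k$ it therefore embeds into $M_F\otimes\kappa(\pp)[s]/(s)^k$. Now extend scalars to $\kappa$ and apply the automorphism $s\mapsto\sum V_\alpha s^\alpha$ of $R$. This shows that the socle embeds into $M_F\otimes R$.

If the kernel in the statement were nonzero, it would contain an element whose annihilator is a critical prime $\pp$. This element would be a nonzero element of the socle of $(M_F)_\pp$, a contradiction.
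\end{proof}

For the rest of this section, $g$ is a jet-regular analytic germ. We view $\kappa$ and $R$ as $\hA$-algebras via $a\mapsto a\circ g$ and $a\mapsto a(g(\gamma))$. A derivation $\delta$ of $\kappa$ is called \emph{admissible} if it kills $J_g$ and if $a\mapsto\delta(a\circ g)$ is an analytic derivation $\hA\to\kappa$. We let $\delta$ act on $R$ coefficientwise.

\begin{Lem}\label{lem:extend}
Let $D_0\colon\hA\to\kappa$ be an analytic derivation. There is an admissible $\delta$ with $\delta(a\circ g)=D_0a$ for all $a$. Moreover, $Da=\delta\big(a(g(\gamma))\big)$ defines an analytic derivation $D\colon\hA\to R$ which reduces to $D_0$ modulo $(s)$.
\end{Lem}

\begin{proof}
Extend $D_0$ to a derivation $\hA[W]\to\kappa$ by $D_0W=0$. It vanishes on $A[W]$. For $Q\in I_g\cap A[W]$ and $C\in\hA[W]$ we get
$$D_0(QC)=Q(J_g)D_0C+C(J_g)D_0Q=0.$$
By Lemma \ref{lem:conv}, $D_0$ thus vanishes on $I_g$. So it induces a derivation on the subring $\hA[W]/I_g$ of $\kappa$. In characteristic $0$ this extends to a derivation $\delta$ of $\kappa$, which is admissible.

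Now let $a=H(u,\tau)$. The vectors $\Delta=g(\gamma)-g$ and $\Theta=\tau(g(\gamma))-\tau\circ g$ have nilpotent entries in $R$. They satisfy $\delta\Delta=0$ and $\delta\Theta=D\tau-D_0\tau$. Taylor's formula gives the finite sum
$$a(g(\gamma))=\sum_{\beta,\nu}\frac{(\p_u^\beta\p_T^\nu H)(u,\tau)\circ g}{\beta!\,\nu!}\,\Delta^\beta\Theta^\nu.$$
Apply $\delta$, and let $H_j\in R$ be the image of $(\p H/\p T_j)(u,\tau)$. The coefficients contribute $\sum_jH_jD_0\tau_j$, and the powers of $\Theta$ contribute $\sum_jH_j\delta\Theta_j$. Hence $Da=\sum_jH_jD\tau_j$.
\end{proof}

\begin{Prop}\label{prop:test}
Let $F=\hat\psi\circ g$ for a formal automorphism $\hat\psi$, and put
$$L=\{h\in\hA^p;\ h\circ g\in\p F\cdot\hO_n^n\}.$$
Let $h\in\hA^p$. Assume that $\delta\big(h(g(\gamma))\big)\in\p F(\gamma)R^n$ for all $\pp$, all $k$ and all admissible $\delta$. Then $dh\in L\otimes\Omega$.
\end{Prop}

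\begin{proof}
The germs $F$ and $g$ have the same critical primes, since $M_F\cong M_g$. By Lemma \ref{lem:detect}, for large $k$ the module $L$ is the kernel of $\hA^p\to\bigoplus_\pp M_F\otimes R_{\pp,k}$. Since $\Omega$ is flat, it suffices to show for each $\pp$ that the image $e$ of $dh$ in
$$(M_F\otimes R)\otimes_R(R\otimes_{\hA}\Omega)$$
is zero. The module $R\otimes\Omega$ is flat over the Artinian local ring $R$, hence free. Write $e=\sum_{i=1}^me_i\otimes\omega_i$, where the $\omega_i$ are part of a basis.

Choose linear forms $\ell_1,\dots,\ell_m$ on $\kappa\otimes\Omega$ which are dual to the residues of the $\omega_i$. Apply Lemma \ref{lem:extend} to $D_0=\ell_j\circ d$. The resulting derivation $D$ defines an $R$-linear form $\tilde\ell_j$ on $R\otimes\Omega$ which lifts $\ell_j$. The sum $\sum_i\tilde\ell_j(\omega_i)e_i$ is the class of $Dh$ in
$$M_F\otimes R=R^p/\p F(\gamma)R^n,$$
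and this class vanishes by assumption. The matrix $(\tilde\ell_j(\omega_i))$ is the identity modulo $(s)$. Hence all $e_i$ are zero.
\end{proof}

\section{The Approximation Theorem}\label{sec:main}

The module of formal \emph{liftable} vector fields of $f$ is
$$L_f=\{\eta\in\hO_p^p;\ \eta\circ f\in\p f\cdot\hO_n^n\}.$$

\begin{Prop}\label{prop:lift}
If $f$ is analytic and jet-regular, $L_f$ is generated by the columns of a convergent matrix $\Lambda$.
\end{Prop}

\begin{proof}
We use Proposition \ref{prop:test} with $F=g=f$. The Jacobian matrix $\p_s\gamma$ is invertible over $R$. Hence
$$\p f(\gamma)R^n=\p_s\big(f(\gamma)\big)R^n.$$
Modulo $(s)^k$, the coefficients of the matrix on the right are integer multiples of entries of $J_f$. So they are killed by every admissible $\delta$, and $\delta$ preserves the submodule $\p f(\gamma)R^n$. For $\eta\in L_f$ this submodule contains $\eta(f(\gamma))$, and therefore also $\delta\big(\eta(f(\gamma))\big)$. Thus $dL_f\subseteq L_f\otimes\Omega$, and Lemma \ref{lem:module} applies.
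\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be jet-regular, let $g$ be analytic, and let
$$F=f\circ\hat\varphi=\hat\psi\circ g$$
with formal automorphisms $\hat\varphi,\hat\psi$. Then $F$ and $g$ are jet-regular as well. Fix $c\ge2$.

We first show that $d\hat\psi$ is liftable. Fix $\pp$, $k$ and a derivation $\delta$ which is admissible for $g$. By Lemma \ref{lem:conv} applied to $f$, the ideal $I_F=I_f$ is generated by elements $P\in\Oo_p[W]$. The coefficients $P_\mu$ of such a $P$ are convergent, and $P_\mu(F)=P_\mu(\hat\psi)\circ g$. Admissibility therefore gives $\delta(P_\mu(F))=\p P_\mu(F)\cdot\delta F$. Applying $\delta$ to $P(J_F)=0$, we obtain
$$(\p P)(J_F)\cdot\delta J_F=0.$$
So $\delta J_F\in Z_F=E_F$. By \eqref{eq:tangent} this yields
$$\delta\big(\hat\psi(g(\gamma))\big)=\delta\big(F(\gamma)\big)\in\p F(\gamma)R^n.$$
Proposition \ref{prop:test} now gives $d\hat\psi\in L\otimes\Omega$. Since $F=f\circ\hat\varphi$, we have $L=\{\eta\circ\hat\psi;\ \eta\in L_f\}$. With the convergent $p\times r$ matrix $\Lambda$ of Proposition \ref{prop:lift}, this means
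$$d\hat\psi\in\Lambda(\hat\psi)\,\Omega^r.$$

It remains to integrate, as in the homotopy method of Thom and Mather. Let $\psi_t$ and $a_t$ be given by Lemma \ref{lem:path}. Write $\Lambda\circ f=\p f\cdot\Xi$ with a formal matrix $\Xi$. Solve
$$\p_t\varphi_t=\Xi(\varphi_t)\,a_t(g),\qquad\varphi_0=\hat\varphi,$$
over $\K[t][[x]]$. Both $f\circ\varphi_t$ and $\psi_t\circ g$ are solutions of
$$\p_tw=\Lambda(w)\,a_t(g),\qquad w_0=F,$$
so they coincide. For $t=1$ we get $f\circ\varphi_1=\psi_1\circ g$. Here $\psi_1$ is convergent, and $(\varphi_1,\psi_1)$ agrees with $(\hat\varphi,\hat\psi)$ modulo terms of order $\ge c$.

Artin's theorem, applied to the convergent equation $f(\varphi)=\psi_1(g(x))$, replaces $\varphi_1$ by a convergent $\varphi\equiv\varphi_1$ modulo $(x)^c$. Since $c\ge2$, the maps $\varphi$ and $\psi_1$ are automorphisms.
\end{proof}

\section{Three cases of the approximation problem}\label{sec:appl}

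\subsection{On Shiota's theorems for Nash germs and finite germs}

\begin{Prop}\label{prop:examples}
An analytic germ $f$ is jet-regular if it is Nash, or if it is of finite singularity type.
\end{Prop}

\begin{proof}
In both cases we must show $\dim Z_f\le\dim E_f$.

Let $f$ be Nash, and write $\pp=\pp_1\hO_n$ with $\pp_1\subset\K\langle x\rangle$. The differentials of $\K\langle x\rangle$ over $\K$ are free on the $dx_i$. So the vectors $v$ in the definition of $E_f$ are exactly the $\K$-derivations $(\K\langle x\rangle/\pp_1)[V]\to\kappa$. Hence $\dim E_f$ is the transcendence degree of $\K(J_f)$ over $\K$. The polynomial relations among the entries of $J_f$ define a variety of this dimension through the origin, and they belong to $I_f$. The claim follows.

Let $f$ be of finite singularity type, and write $\pp=\pp_0\hO_n$. After a linear change in the target, $\Oo_n/\pp_0$ is a finite extension of $B=\K\{u_1,\dots,u_l\}$ for some $l$. Let $e$ be the transcendence degree of the entries of $J_f$ over the fraction field of $B$.

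The projection of $E_f$ to the coordinates $u_1,\dots,u_l$ is onto. The vectors with $v_0=0$ contribute a subspace of dimension $e$ to its kernel. So $\dim E_f\ge l+e$. On the other hand, the relations of $J_f$ in $B[u_{l+1},\dots,u_p,W]$ form a prime of height $N-l-e$. Therefore $\dim Z_f\le l+e$.
\end{proof}

Theorem \ref{thm:nash} now follows from Theorem \ref{thm:main}. We also recover Shiota's theorem on germs of finite singularity type. A germ with $n=1$ is finite or zero, so this case of Theorem \ref{thm:dim}(a) is included.

\subsection{On maps to the plane}
Abhyankar and van der Put \cite{AP} showed that Gabrielov's phenomenon does not occur for morphisms from $\K\{u_1,u_2\}$. For left-right equivalence, the decisive point is that the critical values of a map to the plane lie on a curve. This reduces the nested condition to a single variable, where the following result is available.

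\begin{Thm}[Denef--Lipshitz {\cite[Thm. 5.1]{DL}}; see also {\cite[\S5]{Ro}}]\label{thm:DL}
Let $t$ be one variable, and let $E(t,x,y,z)=0$ be a system of convergent equations. Let $\hat y(t)$, $\hat z(t,x)$ be a formal solution without constant terms. For each $c$ there is a convergent solution $y(t)$, $z(t,x)$ which agrees with it modulo $(t,x)^c$.
\end{Thm}

Unknowns which enter the equations polynomially may have constant terms, as one sees by a translation. For $p=1$, apply the theorem to
$$f(\varphi(t,x))-\psi(t)=(t-g(x))\,C(t,x),$$
with unknowns $\varphi,\psi,C$, and then put $t=g(x)$. This gives the approximation property. From now on let $p=2$.

\begin{Lem}\label{lem:sard}
Let $\mathfrak j$ be the ideal of $2\times2$ minors of $\p g$. There is a nonzero $\theta\in\K\{u_1,u_2\}$ with $\theta(0)=0$ and $\theta\circ g\in\mathfrak j$.
\end{Lem}

\begin{proof}
We may assume $\K=\C$; in the real case multiply $\theta$ by its conjugate. By the Nullstellensatz it suffices to find, for each irreducible component $S$ of $V(\mathfrak j)$, a nonzero series which vanishes on $g(S)$.

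If $g_1$ vanishes on $S$, take $u_1$. Otherwise, resolution of singularities gives a map $\sigma\colon(\C^m,0)\to S$ of generic rank $m=\dim S$ such that $g_1\circ\sigma$ is a monomial $z^a$. We have $d(z^a)\wedge d(g_2\circ\sigma)=0$. So all exponents of $g_2\circ\sigma$ are proportional to $a$. Both components of $g\circ\sigma$ are therefore convergent series in one monomial, and they satisfy the equation of a plane curve germ. Since $S$ is irreducible of dimension $m$, this equation holds on $g(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}{\rm (a)} for $p=2$]
Let $f\circ\hat\varphi=\hat\psi\circ g$ and $c\ge2$. Take $\theta$ as in the lemma. After a linear change in the target of $g$, it is regular in $u_2$. Weierstrass division gives
$$\hat\psi=\sum_j\hat r_j(u_1)u_2^j+\theta^2\hat q,$$
with finitely many $j$.

The ideal $\mathfrak j$ annihilates the cokernel of $\p g$. Also $\p f(\hat\varphi)\,\p\hat\varphi=\p\hat\psi(g)\,\p g$. So there is a formal matrix $\hat B$ with $\p f(\hat\varphi)\hat B=\theta(g)\,\id$. Consider the system
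\begin{align*}
f(\varphi)-\sum_jr_jg_2^j-\theta(g)^2Q&=(t-g_1)\,C,\\
\p f(\varphi)\,B&=\theta(g)\,\id,
\end{align*}
in unknowns $r_j(t)$ and $\varphi,B,Q,C$ depending on $(t,x)$. It has the formal solution $\hat r_j(t)$, $\hat\varphi$, $\hat B$, $\hat q\circ g$, with
$$C=\sum_jg_2^j\,\frac{\hat r_j(g_1)-\hat r_j(t)}{t-g_1}.$$

Approximate this solution to order $c$ by Theorem \ref{thm:DL}, and put $t=g_1(x)$. We obtain convergent $r_j(t)$, $\varphi_0(x)$, $B(x)$ and $Q(x)$. Let $q$ be the truncation of $\hat q$ modulo $(u)^c$, and set
$$\psi=\sum_jr_j(u_1)u_2^j+\theta^2q.$$
Then $\psi\equiv\hat\psi$ modulo $(u)^c$, and
$$f(\varphi_0)-\psi(g)=\theta(g)^2\varepsilon,\qquad\varepsilon=Q-q\circ g\equiv0\ \ \mathrm{mod}\ (x)^c.$$

The error is removed by the substitution which underlies Tougeron's Implicit Function Theorem \cite{To}. For new variables $z=(z_1,z_2)$, Taylor's formula gives
$$f\big(\varphi_0+\theta(g)Bz\big)=f(\varphi_0)+\theta(g)^2\big(z+H(x,z)\big),$$
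where $H$ is convergent and of order at least $2$ in $z$. The equation $z+H(x,z)=-\varepsilon$ has a convergent solution $z(x)\equiv0$ modulo $(x)^c$. Then $\varphi=\varphi_0+\theta(g)Bz$ satisfies $f\circ\varphi=\psi\circ g$ and $\varphi\equiv\hat\varphi$ modulo $(x)^c$.
\end{proof}

\subsection{On the examples of Osgood and Gabrielov}
We prove Theorem \ref{thm:dim}(b). As in \cite{Ga1}, we use polynomials which are very small on Osgood's surface. The invariant separating the germs will be a radius of analytic continuation along the contracted line.

The real polynomials in two variables of degree at most $m+1$ form a space of dimension $(m+2)(m+3)/2$. Since $y$ and $e^y$ are algebraically independent, for each $m\ge1$ this space contains a $P_m$ such that $R_m(y)=P_m(y,e^y)$ is nonzero and has order at least $m^2/2$ at $0$. Let $\|\cdot\|_\rho$ be the maximum norm on the complex disc $|y|\le\rho$. Put $h_\infty=0$ and
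$$h_\rho(x,y)=\sum_{m\ge1}x^m\frac{R_m(y)}{\|R_m\|_\rho},\qquad o_\rho=\big(x,\ xy,\ x(e^y+h_\rho)\big).$$

The function $h_\rho$ is holomorphic for $|x|<1$, $|y|<\rho$. For $\rho'>\rho$, the Schwarz lemma gives
$$\|R_m\|_{\rho'}\ge(\rho'/\rho)^{m^2/2}\|R_m\|_\rho.$$
By Cauchy's estimates, $h_\rho$ therefore does not extend to a neighbourhood of the disc $\{0\}\times\{|y|\le\rho'\}$. On the other hand, $xh_\rho=H_\rho\circ o_\infty$ for the formal series
$$H_\rho=\sum_{m\ge1}\frac{u_1^{m+1}P_m(u_2/u_1,u_3/u_1)}{\|R_m\|_\rho},$$
which has order at least $2$.

\begin{Lem}\label{lem:osgood}
Let $\rho<\sigma\le\infty$. There is no holomorphic automorphism $(X,Y)$ of $(\C^2,0)$ with $o_\rho(X,Y)=\psi\circ o_\sigma$ for a holomorphic germ $\psi\colon(\C^3,0)\to(\C^3,0)$.
\end{Lem}

\begin{proof}
Suppose there is one. Let $S=\{0\}\times\{|y|<\sigma\}$. Since $o_\sigma$ contracts $S$ to the origin, $\psi_i\circ o_\sigma=x\chi_i$ with $\chi_i$ holomorphic near $S$. The restriction of $\chi_i$ to $S$ has the form $\ell_i(y)=a_i+b_iy+c_ie^y$. We have $X=x\chi_1$, so $\ell_1(0)\ne0$. Moreover,
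\begin{equation}\label{eq:osgood}
Y=\chi_2/\chi_1,\qquad e^Y+h_\rho(X,Y)=\chi_3/\chi_1.
\end{equation}

Setting $x=0$ gives $\exp(\ell_2/\ell_1)=\ell_3/\ell_1$. The right side is meromorphic on $\C$ of order at most $1$. So $\ell_2/\ell_1$ has no poles, and by Hadamard's theorem it is affine. Since $(X,Y)$ is an automorphism, $\ell_2/\ell_1=\lambda y$ with $\lambda\ne0$. The identity $\ell_2=\lambda y\ell_1$ forces $b_1=c_1=0$. Then $\ell_3=a_1e^{\lambda y}$ forces $\lambda=1$.

Hence $(X,Y)$ is holomorphic near $S$, is the identity on $S$, and has Jacobian determinant $a_1\ne0$ there. Choose $\rho<\rho'<\sigma$. Then $(X,Y)$ is a biholomorphism between two neighbourhoods of $\{0\}\times\{|y|\le\rho'\}$. By \eqref{eq:osgood}, $h_\rho$ extends to such a neighbourhood, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}{\rm (b)}]
Set $(a,b,c)=(n-2,0,p-n-1)$ if $n<p$, and $(a,b,c)=(p-3,n-p+1,0)$ if $n\ge p$. With $w\in\K^a$, $z\in\K^b$ and $0\in\K^c$, define
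$$G_\rho(x,y,w,z)=\Big(x,\ xy,\ x(e^y+h_\rho)+\sum_jz_j^2,\ w,\ 0\Big).$$
This germ has generic rank $\min(n,p)$.

Let $\hat\psi$ be the formal automorphism which adds $H_\rho(u_1,u_2,u_3)$ to $u_3$. The third component of $\hat\psi\circ G_\infty$ is
$$x(e^y+h_\rho)+(1+\varepsilon)\sum_jz_j^2$$
for a formal series $\varepsilon$ with $\varepsilon(0)=0$. Hence $\hat\psi\circ G_\infty=G_\rho(x,y,w,z\sqrt{1+\varepsilon})$, and all the $G_\rho$ are formally equivalent over $\R$.

Suppose that $G_\rho\circ\varphi=\psi\circ G_\sigma$ is a holomorphic equivalence, with $\rho<\sigma$. If $b>0$, the critical set of both germs is $\{x=0\}\cup\{z=0\}$. Their restrictions to these two components have generic ranks $a+1$ and $a+2$. So $\varphi$ preserves $\{z=0\}$, and by restriction we may assume $b=0$.

Now both germs fail to be immersive exactly on $\{x=0\}$. The kernel of their differentials at $0$ is the $y$-axis. Let $X,Y$ be the first two components of $\varphi$. It follows that $X$ is $x$ times a unit, and that $\p_yY(0)\ne0$. Thus $(X,Y)|_{w=0}$ is an automorphism of $(\C^2,0)$. The first three components of the equivalence, restricted to $w=0$, then contradict Lemma \ref{lem:osgood}.
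\end{proof}

\section{Outlook and unsolved problems}

The results above leave several questions open.

\medskip
(a) \emph{A characterization of individual germs:} Theorem \ref{thm:dim} decides the problem for each pair of dimensions, while Theorem \ref{thm:main} gives a sufficient condition for a single germ. Maps to the plane were treated by a separate argument. Is there a necessary and sufficient condition which covers both cases, as well as Kerner's germs of weakly finite singularity type?

\medskip
(b) \emph{Singular spaces:} We have assumed source and target to be smooth. Does Theorem \ref{thm:nash} hold for morphisms of arbitrary analytic germs? Section \ref{sec:der} would need few changes, but the jets of section \ref{sec:jets} would have to be replaced.

\medskip
(c) \emph{Positive characteristic:} We used characteristic $0$ to extend derivations, to integrate vector fields, and in Lemma \ref{lem:sard}. It would be interesting to know the analogue of Theorem \ref{thm:dim} over complete valued fields of positive characteristic.

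\end{document}
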